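\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem,algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{infthm}{Theorem}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\St{\mathcal{S}}
\newcommand{\dbar}{\overline{d}}

\title{A Short Proof for Bidirectional Probability Estimation\\ in Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee and Lofgren showed that an $\ell$-step transition probability of order $\delta$, in any Markov chain of average degree $\dbar$, can be estimated in time $\widetilde O(\ell^{3/2}\sqrt{\dbar/\delta})$ on average over the target state. We give a short, self-contained proof of their accuracy and running-time guarantees. It treats the reverse phase of their algorithm as a single recurrence: multiply by the transition matrix, then set aside the small entries. The proof needs no invariant maintained across pushes, no case analysis on the mean, and no tail bound other than Markov's inequality. It also shows that the number of sample paths need only grow as $1/\epsilon$, rather than $1/\epsilon^2$, in the relative error $\epsilon$. As a separate application of the recurrence, we lower $\ell^{3/2}$ to $\ell^{5/4}$ for a single length, using a modified estimator.
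\end{abstract}

\section{Introduction}

Many quantities attached to a Markov chain, including PageRank, heat kernels and hitting probabilities, are built from the chance of being in a given state at a given time. Let $P$ be a transition matrix on a finite or countable set $\St$, let the row vector $\sigma$ be a source distribution, and let $e_t$ be the indicator column vector of a target $t\in\St$. The \emph{multi-step transition probability} (MSTP) problem is to estimate
\begin{equation}
p_\ell:=\sigma P^\ell e_t .
\end{equation}
We allow an error of $\max\{\epsilon p_\ell,\delta\}$, so the threshold $\delta$ sets the scale of the probabilities that must be detected. Plain Monte Carlo needs about $1/\delta$ walks. The \texttt{Bidirectional-MSTP} algorithm of Banerjee and Lofgren~\cite{BL} brings the dependence down to $1/\sqrt\delta$ for a typical target, by computing backwards from $t$ before it samples forwards from $\sigma$.

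\subsection{Our Results}

We reprove the main result of~\cite{BL}, for the same algorithm and in the same generality. It has two parts.

\begin{infthm}[Informal; see Section~\ref{ssec:analysis}]
For every chain, source and target, the estimates $\widehat p_1,\dots,\widehat p_L$ of \texttt{Bidirectional-MSTP} are unbiased. With high probability, they all satisfy $|\widehat p_\ell-p_\ell|<\max\{\epsilon p_\ell,\delta\}$.
\end{infthm}

\begin{infthm}[Informal; see Section~\ref{ssec:analysis}]
On a finite chain of average degree $\dbar$, the running time averaged over all targets is $\widetilde O(L^{3/2}\sqrt{\dbar/\delta})$.
\end{infthm}

Both parts are read directly from the recurrence~\eqref{eq:rec} that defines the algorithm, with no intermediate lemma.
\begin{itemize}[nosep,leftmargin=*]
\item \textbf{Accuracy.} The mean of a sample telescopes. One exponential moment then controls the relative and the additive error together.
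\item \textbf{Running time.} The reverse iterates for all targets are the columns of a substochastic matrix, and a row of such a matrix has few large entries.
\end{itemize}
The printed statements in~\cite{BL} contain three slips in their parameters. The end of Section~\ref{ssec:analysis} explains the corrections and why they are needed.

\subsection{Existing Analyses of Bidirectional Estimators}

The proof in~\cite{BL} (see also~\cite[Chapter~4]{Thesis}) has three stages. Following Andersen et al.~\cite{ABC}, it first establishes an invariant by induction over individual push operations, with cases according to the level of the push. It then quotes two different Chernoff bounds, one for samples of large mean and one for samples of small mean. Finally, it applies the invariant again, from each possible source, to count the pushes. The PageRank analogue~\cite{BiPPR} has the same structure, with three cases in its concentration step. The method has since been carried over to linear systems~\cite{SBL,KWY} and to effective resistance~\cite{CWW}.

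The shortest accuracy argument we know in this literature is that of Wang, Wei, Wen and Yang~\cite{WWWY} for PageRank. Starting from the push invariant, they bound the variance of a sample by the push threshold times the true value. We use the same variance bound. On its own it does not give the logarithmic dependence on the failure probability in~\cite{BL}, and the usual remedy of taking a median changes the estimator and can bias it.

The tools we use are standard. Power iteration with small entries removed appears in Spielman and Teng~\cite{ST}. Reading push residuals as the residuals of a linear system is familiar from heat kernel~\cite{KG} and PageRank~\cite{CWY} computation, and our telescoping sum is the one behind martingale control variates~\cite{HG}. The exponential moment is Bernstein's argument, and a bound of that type was used for PageRank in~\cite{FORA}. The count of large entries is a matrix form of the averaging over targets in~\cite{LG,FastPPR,BL}. Our contribution is a direct route through these tools to the whole theorem, which never has to analyze a push.

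\section{The Bidirectional Estimator as a Recurrence}

\subsection{Algorithm}

We write $L\ge1$ for the maximum length (called $\ell_{\max}$ in~\cite{BL}), $\delta_r>0$ for the reverse threshold, and $n_f$ for the number of sample paths.

\begin{algorithm}[ht]
\caption{\texttt{Bidirectional-MSTP}~\cite{BL}, written one level at a time}
\label{alg:main}
\begin{algorithmic}[1]
\STATE $x\leftarrow e_t$
\FOR{$k=0,1,\dots,L$}
\STATE Split $x=q^k+r^k$, where $q^k$ holds the entries greater than $\delta_r$ and $r^k$ holds the rest
\STATE $x\leftarrow Pq^k$
\ENDFOR
\STATE Sample $n_f$ independent paths $(V_0,\dots,V_L)$ of the chain, each with $V_0\sim\sigma$
\FOR{$\ell=1,\dots,L$}
\STATE For each path, draw a fresh uniform $K\in\{0,\dots,\ell\}$ and form the score $S=(\ell+1)\,r^K[V_{\ell-K}]$
\STATE Output $\widehat p_\ell=\sigma q^\ell+(\text{average of the $n_f$ scores})$
\ENDFOR
\end{algorithmic}
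\end{algorithm}

In~\cite{BL}, lines 3--4 are performed one entry at a time: a \emph{push} moves an entry greater than $\delta_r$ into $q^k$ and adds its contribution to level $k+1$. A push changes no other entry of level $k$, so the two descriptions compute the same vectors. By construction, all entries lie in $[0,1]$ and
\begin{equation}
\label{eq:rec}
q^0+r^0=e_t,\qquad q^k+r^k=Pq^{k-1}\quad(1\le k\le L).
\end{equation}

We charge unit time for sampling from $\sigma$ or from a row of $P$, and for accessing an entry of $\sigma$ or of a sparse vector. Listing the $d^{in}(v)$ nonzero entries of column $v$ of $P$ takes time $O(1+d^{in}(v))$. For finite $\St$, the average degree is $\dbar=|\St|^{-1}\sum_v d^{in}(v)\ge1$.

\subsection{The Intuition Behind the Proof}

Suppose we want the mean of $x[V_j]$. The small entries of $x$ are cheap to handle by sampling, because they have little variance. The large entries are typically few, so we can afford to apply $P$ to them exactly. That leaves a problem of the same form at time $j-1$. Starting from $x=e_t$ at time $\ell$, we reach time $0$ without having discarded anything, so the estimate is unbiased.

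To see why the large entries are few, imagine running all targets at once. The algorithm then starts from the identity matrix, and alternately deletes small entries and multiplies by $P$. Neither step can raise a row sum above $1$.

\subsection{Performance Analysis}
\label{ssec:analysis}

Fix $\epsilon>0$ and $\delta,p_f\in(0,1]$, and choose
\begin{equation}
\label{eq:par}
c\ \ge\ \frac{4}{\min\{\epsilon,3\}}\,\ln\frac{2L}{p_f},
\qquad
n_f=\left\lceil \frac{c\,(L+1)\,\delta_r}{\delta}\right\rceil .
\end{equation}

\begin{theorem}
\label{thm:acc}
For all $P$, $\sigma$, $t$ and $\delta_r>0$, the outputs of Algorithm~\ref{alg:main} satisfy $\EE\,\widehat p_\ell=p_\ell$. With probability at least $1-p_f$,
\[
|\widehat p_\ell-p_\ell|<\max\{\epsilon p_\ell,\delta\}\qquad\text{for all }1\le\ell\le L .
\]
\end{theorem}

\begin{proof}
We may assume $\epsilon\le3$, since the claim for $\epsilon=3$ implies it for larger $\epsilon$. Fix $\ell$, and put $a=\max\{\epsilon p_\ell,\delta\}$ and $b=(L+1)\delta_r$. A score $S$ lies in $[0,b]$, and by~\eqref{eq:rec} its mean telescopes:
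\begin{equation}
\label{eq:tel}
\EE S=\sum_{k=0}^{\ell}\sigma P^{\ell-k}r^k
=\sigma P^\ell(e_t-q^0)+\sum_{k=1}^{\ell}\sigma P^{\ell-k}\big(Pq^{k-1}-q^k\big)
=p_\ell-\sigma q^\ell .
\end{equation}
So $\widehat p_\ell$ is unbiased, and $n_f(\widehat p_\ell-p_\ell)/b$ is a sum of $n_f$ independent copies of $Y=(S-\EE S)/b$. Here $|Y|\le1$ and $\EE Y^2\le\EE[S^2]/b^2\le \EE S/b\le p_\ell/b$. Since $e^z\le1+z+z^2$ for $|z|\le3/2$,\footnote{From $j!\ge2\cdot3^{j-2}$ we get $\sum_{j\ge2}|z|^j/j!\le\frac{z^2}{2}\sum_{i\ge0}2^{-i}=z^2$.} for either sign we have
\[
\EE\, e^{\pm\epsilon Y/2}\ \le\ 1+\frac{\epsilon^2p_\ell}{4b}\ \le\ e^{\epsilon a/(4b)} .
\]
By Markov's inequality and~\eqref{eq:par},
\[
\PP\big[\pm(\widehat p_\ell-p_\ell)\ge a\big]
\ \le\ \left(\frac{\EE\, e^{\pm\epsilon Y/2}}{e^{\epsilon a/(2b)}}\right)^{n_f}
\le\ e^{-n_f\epsilon\delta/(4b)}\ \le\ \frac{p_f}{2L}.
\]
Summing over the two signs and the $L$ lengths finishes the proof.
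\end{proof}

\begin{theorem}
\label{thm:time}
Let $\St$ be finite and let $t$ be uniform on $\St$. The expected running time of Algorithm~\ref{alg:main} is $O(L\dbar/\delta_r+Ln_f)$. For $\delta_r=\sqrt{\dbar\delta/(cL)}$, this is $O\big(L^{3/2}\sqrt{c\,\dbar/\delta}\big)$.
\end{theorem}

\begin{proof}
Let $Q_k$ be the matrix whose column $t$ is the vector $q^k$ computed for target $t$. By~\eqref{eq:rec}, $Q_0\le I$ and $Q_k\le PQ_{k-1}$ entrywise, so each row of $Q_k$ sums to at most $1$. The nonzero entries exceed $\delta_r$, so each row has at most $1/\delta_r$ of them.

A nonzero entry in row $v$ costs its target $O(1+d^{in}(v))$ time, which covers its share of computing $\sigma q^k$, forming $Pq^k$ and splitting the result. The paths, scores and loop overhead cost $O(Ln_f)$. The average time is therefore of order
\[
\frac{L+1}{|\St|}\sum_{v\in\St}\frac{1+d^{in}(v)}{\delta_r}+Ln_f
=O\!\left(\frac{L\dbar}{\delta_r}+Ln_f\right).
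\]
Substituting $n_f=O(1+cL\delta_r/\delta)$ and the stated $\delta_r$ gives the second bound.
\end{proof}

\paragraph{Comparison with the printed statements.}
The constant in~\cite{BL} is $c=\max\{6e/\epsilon^2,1/\ln2\}\ln(2L/p_f)$. It satisfies~\eqref{eq:par} for every $\epsilon$, because $6e/\epsilon^2\ge4/\epsilon$ when $\epsilon\le3$, and $1/\ln2>4/3$. For $\epsilon\le1$, the smallest $c$ allowed by~\eqref{eq:par} saves a factor of order $1/\sqrt\epsilon$ in the running time. The three corrections are as follows.

\begin{enumerate}[leftmargin=*]
\item The pseudocode in~\cite{BL} samples one of $\ell+1$ terms but weights it by $\ell$. Unbiasedness requires the weight $\ell+1$, which accounts for the $L+1$ in~\eqref{eq:par}. Alternatively, when $\delta_r<1$ we have $r^0=0$, so one can keep the weight $\ell$ and draw $K$ from $\{1,\dots,\ell\}$. Our proof then applies with $b=L\delta_r$ and $n_f=\lceil cL\delta_r/\delta\rceil$.

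\item Theorem~1 of~\cite{BL} prints $n_f=c\delta_r/\delta$, while the algorithm and proof there use $cL\delta_r/\delta$. The factor $L$ is needed. Start at a state that moves to one of two absorbing states $t,u$ with equal probability, and take $\delta_r=\epsilon=1/2$ and $\delta=1/4$. Then $p_L=1/2$, but $\widehat p_L=0$ unless some path draws $K=L$. This has probability at most $n_f/(L+1)$.

\item The threshold printed in Theorem~2 of~\cite{BL} lacks the factor $\sqrt{\dbar}$. With that threshold, both their proof and ours give $\widetilde O(L^{3/2}\dbar/\sqrt\delta)$. The factor is needed for the claimed bound, since on a complete graph with any fixed $\delta_r<1$ the first push already costs $\dbar$.
\end{enumerate}

\section{Applications of the Recurrence}

The proof of the main result is now complete. We close with two consequences of how little it assumed.

\paragraph{Hitting probabilities.}
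Both proofs work unchanged for a substochastic $P$, provided a path scores $0$ at all times after it is killed. Take $P$ to be the transition matrix with row $t$ set to zero. Then $p_\ell$ is the probability that the first visit to $t$ occurs at time $\ell$, so Theorems~\ref{thm:acc} and~\ref{thm:time} also cover these probabilities, with $\dbar$ the average degree of the original chain. Such an extension is proposed without proof in~\cite{BL}.

\paragraph{A smaller power of the length.}
The telescoping in~\eqref{eq:tel} holds for any way of splitting $x$, even a random one that makes $r^k$ negative. Randomized pushes are known from PageRank estimation~\cite{RBS,BJTWY}. Here we round the small entries at random with a slight downward bias, a choice we have not seen elsewhere. The resulting estimator handles one length and ends with a median, so we do not claim that it is unbiased.

\begin{theorem}
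Let $\St$ be finite, $\ell\ge1$ and $\epsilon,\delta,p_f\in(0,1]$. There is an estimator that, for every target, has error less than $\max\{\epsilon p_\ell,\delta\}$ with probability at least $1-p_f$. For a uniform target, its expected running time is $O\big(\ell^{5/4}\sqrt{\dbar/(\epsilon\delta)}\,\log(2/p_f)\big)$.
\end{theorem}

\begin{proof}
Put $m=\ell+1$ and $\gamma=m^{-1/2}$, and modify Algorithm~\ref{alg:main} with $L=\ell$ as follows. In round $k$, entries of $x$ greater than $\delta_r$ go into $q^k$ as before. Let $y^k$ hold the remaining entries. For each $v$ in the support of $y^k$, independently set $q^k[v]=\delta_r$ with probability $(1-\gamma)y^k[v]/\delta_r$, and $q^k[v]=0$ otherwise. Set $r^k=x-q^k$. Sample the paths independently of these coins, and use the score $S=\sum_{k=0}^\ell r^k[V_{\ell-k}]$.

The recurrence~\eqref{eq:rec} holds for every outcome of the coins, so~\eqref{eq:tel} holds conditionally on them. Hence $\EE S\le p_\ell$ and $\EE(\widehat p_\ell-p_\ell)^2\le\EE[S^2]/n_f$. Given the path and the coins of earlier rounds, $r^k[V_{\ell-k}]$ has mean $\gamma y^k[V_{\ell-k}]$ and variance at most $\delta_r y^k[V_{\ell-k}]$. Let $A=\gamma\sum_k y^k[V_{\ell-k}]$, which lies in $[0,\gamma m\delta_r]$. Then $S-A$ is a sum of martingale differences, so $\EE A=\EE S\le p_\ell$ and
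\[
\EE[S^2]\le2\,\EE[A^2]+2\,\EE[(S-A)^2]
\le2\Big(\gamma m+\frac1\gamma\Big)\delta_r\,\EE A
\le4\sqrt m\,\delta_r\,p_\ell .
\]
Take $n_f=\lceil16\sqrt m\,\delta_r/(\epsilon\delta)\rceil$. The mean squared error is then at most $\epsilon p_\ell\delta/4\le\max\{\epsilon p_\ell,\delta\}^2/4$, so one run fails with probability at most $1/4$. The median of $O(\log(2/p_f))$ independent runs fails with probability at most $p_f$.

For the running time, $\EE Q_0\le I$ and $\EE Q_k\le P\,\EE Q_{k-1}$, and nonzero entries of $Q_k$ are at least $\delta_r$. Each row thus has at most $1/\delta_r$ nonzero entries in expectation. As in Theorem~\ref{thm:time}, one run costs $O(m\dbar/\delta_r+mn_f)$ on average. Now choose $\delta_r=m^{-1/4}\sqrt{\epsilon\delta\dbar}$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BL} S.~Banerjee and P.~Lofgren. Fast bidirectional probability estimation in Markov models. In \emph{NIPS}, 2015. arXiv:1507.05998.

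\bibitem{Thesis} P.~Lofgren. \emph{Efficient Algorithms for Personalized PageRank}. PhD thesis, Stanford University, 2015. arXiv:1512.04633.

\bibitem{ABC} R.~Andersen, C.~Borgs, J.~Chayes, J.~Hopcroft, V.~Mirrokni and S.-H.~Teng. Local computation of PageRank contributions. In \emph{WAW}, 2007.

\bibitem{BiPPR} P.~Lofgren, S.~Banerjee and A.~Goel. Personalized PageRank estimation and search: A bidirectional approach. In \emph{WSDM}, 2016. arXiv:1507.05999.

\bibitem{SBL} N.~Shyamkumar, S.~Banerjee and P.~Lofgren. Sublinear estimation of a single element in sparse linear systems. In \emph{Allerton}, 2016.

\bibitem{KWY} T.~C.~Kwok, Z.~Wei and M.~Yang. On solving asymmetric diagonally dominant linear systems in sublinear time. In \emph{ITCS}, 2026. arXiv:2509.13891.

\bibitem{CWW} G.~Cui, H.~Wang and Z.~Wei. Mixing time matters: Accelerating effective resistance estimation via bidirectional method. In \emph{KDD}, 2025. arXiv:2503.02513.

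\bibitem{WWWY} H.~Wang, Z.~Wei, J.-R.~Wen and M.~Yang. Revisiting local computation of PageRank: Simple and optimal. In \emph{STOC}, 2024. arXiv:2403.12648.

\bibitem{ST} D.~Spielman and S.-H.~Teng. Nearly-linear time algorithms for graph partitioning, graph sparsification, and solving linear systems. In \emph{STOC}, 2004.

\bibitem{KG} K.~Kloster and D.~Gleich. Heat kernel based community detection. In \emph{KDD}, 2014.

\bibitem{CWY} G.~Cui, Z.~Wei and M.~Yang. Accelerating the local push primitive for PageRank computation. arXiv:2609.12076, 2026.

\bibitem{HG} S.~Henderson and P.~Glynn. Approximating martingales for variance reduction in Markov process simulation. \emph{Mathematics of Operations Research}, 27(2), 2002.

\bibitem{FORA} S.~Wang, R.~Yang, X.~Xiao, Z.~Wei and Y.~Yang. FORA: Simple and effective approximate single-source personalized PageRank. In \emph{KDD}, 2017.

\bibitem{LG} P.~Lofgren and A.~Goel. Personalized PageRank to a target node. arXiv:1304.4658, 2013.

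\bibitem{FastPPR} P.~Lofgren, S.~Banerjee, A.~Goel and C.~Seshadhri. FAST-PPR: Scaling personalized PageRank estimation for large graphs. In \emph{KDD}, 2014.

\bibitem{RBS} H.~Wang, Z.~Wei, J.~Gan, S.~Wang and Z.~Huang. Personalized PageRank to a target node, revisited. In \emph{KDD}, 2020.

\bibitem{BJTWY} C.~Bertram, M.~V.~Jensen, M.~Thorup, H.~Wang and S.~Yan. Estimating random-walk probabilities in directed graphs. arXiv:2504.16481, 2025.

\end{thebibliography}
}

\end{document}
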